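\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{{\mathbb Z}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{The least number of flows in the group connectivity setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be an oriented 3-edge-connected graph with $\ell=|E|-|V|$, let $\Gamma$ be an abelian group of order $k\ge 6$, and forbid one element of $\Gamma$ on each edge. DeVos, Langhede, Mohar, and \v{S}\'amal conjectured that exponentially many flows avoid the forbidden values, and they proved this for $k\ge 8$. We prove the full conjecture: there are always at least $(\frac{k-3}{2})^{\ell+1}$ such flows.

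We also find the exact minimum for every group whose order exceeds an absolute constant. It equals $(k-1)(k-2)(k-3)^{\ell-1}$, and only the duals of stacked triangulations attain it. For these groups this extends an inequality of Birkhoff and Lewis to nonplanar graphs and to arbitrary forbidden values.
\end{abstract}

\paragraph{Keywords:}{nowhere-zero flow; group connectivity; flow polynomial; counting}
\paragraph{MSC:}{05C21; 05C30; 05C31}

\section{Introduction}

Our graphs are finite and may have loops and multiple edges. Each graph carries a fixed orientation, which is ignored when we speak of paths, cycles and connectivity. A 3-edge-connected graph is required to have at least two vertices. For $G=(V,E)$ and $X\subseteq V$, we write $\delta(X)$ for the set of edges with exactly one end in $X$.

Let $\Gamma$ be a finite abelian group. A \emph{flow} is a map $\phi:E\to\Gamma$ whose total inflow equals its total outflow at each vertex. It \emph{avoids} a function $f:E\to\Gamma$ if $\phi(e)\ne f(e)$ for all $e\in E$, and $N(G,f)$ denotes the number of flows avoiding $f$. Thus $N(G,0)$ counts nowhere-zero flows, and it is the value of the flow polynomial of $G$ at $|\Gamma|$. Seymour's 6-flow theorem \cite{S} has the following extension to arbitrary $f$. (For cyclic groups, a different proof was recently given by Jafari \cite{Jaf}.)

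\begin{theorem}[Jaeger, Linial, Payan, and Tarsi \cite{JLPT}]
\label{jlpt}
If $G$ is 3-edge-connected and $|\Gamma|\ge 6$, then $N(G,f)\ge 1$ for every $f:E(G)\to\Gamma$.
\end{theorem}

For planar graphs and $f=0$ the least possible number of flows has long been known. The next theorem is the dual form of a classical bound on the chromatic polynomial.

\begin{theorem}[Birkhoff, Lewis \cite{BL}]
\label{bl}
If $G$ is a 3-edge-connected planar cubic graph on $2\ell$ vertices and $|\Gamma|=k\ge 5$, then $N(G,0)\ge (k-1)(k-2)(k-3)^{\ell-1}$.
\end{theorem}

Without planarity, exponential bounds for $f=0$ were obtained by Dvo\v{r}\'ak, Mohar, and \v{S}\'amal \cite{DMS}. The counting problem for general $f$ was taken up in \cite{DLMS}.

\begin{theorem}[DeVos, Langhede, Mohar, and \v{S}\'amal \cite{DLMS}]
\label{dlms}
Let $G=(V,E)$ be 3-edge-connected, let $\ell=|E|-|V|$, let $|\Gamma|=k\ge6$, and let $f:E\to\Gamma$.
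\begin{enumerate}
\item $N(G,f)\ge\frac12(\frac{k-4}{2})^{\ell}$ for even $k$, and $N(G,f)\ge\frac12(\frac{k-6}{2})^{\ell}$ for odd $k$.
\item If $k=6$ and $\ell\ge 11$, then $N(G,f)\ge 2^{\sqrt{\ell}/\log_2\ell}$.
\item If $k=6$, then $N(G,0)\ge 2^{\ell/3}$.
\end{enumerate}
\end{theorem}

We know of no later improvement; the bound for $k=8$ is still the one that appears in the work of Hu\v{s}ek and \v{S}\'amal \cite{HS} on circuit double covers. The first part is exponential only for $k\ge8$, which left the following conjecture open for $\Z_6$ and $\Z_7$.

\begin{conjecture}[\cite{DLMS}]
\label{conj}
There is a constant $c>1$ such that $N(G,f)\ge c^{|V|}$ whenever $G=(V,E)$ is 3-edge-connected, $|\Gamma|\ge6$, and $f:E\to\Gamma$.
\end{conjecture}

Our first result improves all parts of Theorem~\ref{dlms}. As $\ell\ge|V|/2$, it proves Conjecture~\ref{conj} with $c=\sqrt{3/2}$.

\begin{theorem}
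\label{allgroups}
Let $G=(V,E)$ be a 3-edge-connected graph with $\ell=|E|-|V|$, and let $\Gamma$ be an abelian group of order $k\ge6$. Then every $f:E\to\Gamma$ satisfies
\[
N(G,f)\ge \Bigl(\max\Bigl\{\frac{k-3}{2},\,k-9\Bigr\}\Bigr)^{\ell+1}.
\]
\end{theorem}

The base of the exponential cannot exceed $k-3$. Call a cubic graph \emph{stacked} if it is obtained from the graph with two vertices and three parallel edges by repeatedly replacing a vertex with a triangle. These are the duals of the stacked triangulations. The initial graph has $(k-1)(k-2)$ nowhere-zero flows, and each nowhere-zero flow extends to a new triangle in exactly $k-3$ ways. Our main theorem says that for large groups no graph and no function $f$ give fewer flows.

\begin{theorem}
\label{sharp}
There is an absolute constant $k_0$ with the following property. Let $G=(V,E)$ be a 3-edge-connected graph with $\ell=|E|-|V|$, and let $\Gamma$ be an abelian group of order $k\ge k_0$. Then every $f:E\to\Gamma$ satisfies
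\[
N(G,f)\ge (k-1)(k-2)(k-3)^{\ell-1}.
\]
Equality holds for some $f$ if and only if $G$ is stacked.
\end{theorem}

This appears to be new even for $f=0$. In that case, if $k$ is allowed to be large in terms of $G$, the inequality can be read from the three leading coefficients of the flow polynomial (see \cite{Dong} for these coefficients). The content of the theorem is that $k_0$ does not depend on $G$. Our proof gives a large value of $k_0$, and we do not determine the minimum for $6\le k<k_0$.

To prove Theorem~\ref{sharp} we build a random flow one cycle at a time and bound its entropy. Each cycle is responsible for a few edges, and each of those edges excludes one value. Two edges sometimes exclude the same value, and these coincidences supply the gain that we need. In a graph of large girth a small set of edges has to be left out and repaired afterwards. The delicate point is to repair them without destroying the coincidences.

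Section~\ref{sec:prelim} reduces both theorems to cubic graphs and collects some tools. Theorem~\ref{allgroups} is proved for $\Z_6$ in Section~\ref{sec:six} and for the other groups in Section~\ref{sec:seven}. Section~\ref{sec:ears} constructs the cycles used in the random process, Section~\ref{sec:random} analyses the process, and Section~\ref{sec:large} deduces Theorem~\ref{sharp}.

\section{Cubic graphs and cycle sequences}
\label{sec:prelim}

\begin{lemma}[{\cite[Lemma 2.1]{DLMS}}]
\label{cubic}
A loopless 3-edge-connected graph with $|E|-|V|=\ell$ arises from a 3-edge-connected cubic graph on $2\ell$ vertices by contracting a forest.
\end{lemma}

\begin{observation}
\label{reduce}
It suffices to prove Theorems~\ref{allgroups} and~\ref{sharp} for cubic graphs.
\end{observation}

\begin{proof}
Deleting a loop lowers $\ell$ by one and divides $N(G,f)$ by $k-1$, which exceeds the base in either theorem. If $G$ is loopless and not cubic, let $G'$ be given by Lemma~\ref{cubic}. Restriction is a bijection from the flows of $G'$ to those of $G$. By Theorem~\ref{jlpt}, some flow of $G'$ restricts to a flow avoiding $f$. Extend $f$ to a function $f'$ that agrees with this flow on the contracted forest. Then $N(G,f)>N(G',f')$. Both reductions are strict, so they also show that equality in Theorem~\ref{sharp} requires $G$ to be cubic.
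\end{proof}

A set $Y$ of edges is \emph{even} if every vertex has even degree in it. For each even set $Y$ we fix an integer flow $\chi_Y$ with values $\pm1$ on $Y$ and $0$ elsewhere. Then $x\chi_Y$ is a $\Gamma$-flow for each $x\in\Gamma$. Suppose that $G$ is connected and has cycle rank $r=|E|-|V|+1$. The values of a flow on the $r$ edges outside a spanning tree can be prescribed freely, and they determine the flow. The same holds for membership in an even set. Moreover, for each $S\subseteq E$ at least $2^{r-|S|}$ even sets are disjoint from $S$.

\begin{definition}
A list of cycles $C_1,\dots,C_t$ is a \emph{cycle sequence} of a graph if it covers all edges and each set $P_i=E(C_i)\setminus\bigcup_{j<i}E(C_j)$ is nonempty. We call the sets $P_i$ its \emph{ears}, and we write $\chi_i$ for $\chi_{E(C_i)}$.
\end{definition}

We shall always add flows $y\chi_i$ in decreasing order of $i$. Adding $y\chi_i$ does not affect the ears $P_j$ with $j>i$, and the resulting value on any edge of $P_i$ runs through $\Gamma$ as $y$ does.

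\begin{theorem}[Seymour \cite{S}]
\label{seymour}
A 3-edge-connected cubic graph has a spanning tree $T$ and a cycle sequence in which each ear contains at most two edges of $T$.
\end{theorem}

This is the statement that the complement of some spanning tree is a 2-base; see also \cite[Theorem 4.2]{DLMS}. The definition of a 2-base supplies cycles that cover $T$, and we append further cycles to cover the remaining edges.

The last tool is a consequence of the Alon--F\"uredi theorem. Bosek et al.\ \cite{BGGSZ} used that theorem in the same way to count group colorings.

\begin{lemma}
\label{af}
Let $G$ be connected with cycle rank $r$, let $p$ be a prime, let $S\subseteq E(G)$, and let $f:S\to\Z_p$. If some $\Z_p$-flow differs from $f$ on every edge of $S$, then at least $p^{\,r-|S|/(p-1)}$ flows do so.
\end{lemma}

\begin{proof}
Alon and F\"uredi \cite{AF} proved that a polynomial of degree at most $d$ that does not vanish on all of $\Z_p^r$ is nonzero at $\min\prod_i y_i$ or more points. Here the minimum is over integers $1\le y_1,\dots,y_r\le p$ with $\sum_i y_i\ge pr-d$. By convexity $y_i\ge p^{(y_i-1)/(p-1)}$, so the minimum is at least $p^{\,r-d/(p-1)}$. Apply this to $\prod_{e\in S}(\phi(e)-f(e))$ on the space of flows.
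\end{proof}

\section{Flows in $\Z_6$}
\label{sec:six}

A flow avoiding $f$ can be changed by a flow with values in $\{0,3\}$, in $\{0,\pm2\}$, or in $\{0,\pm1\}$. Changes of the first kind were used in \cite{DLMS}. Each edge obstructs only one of the three kinds, and there are too few edges to obstruct them all.

\begin{lemma}
\label{six}
Let $G=(V,E)$ be a 3-edge-connected cubic graph with cycle rank $r$. Then $N(G,f)\ge(3/2)^r$ for every $f:E\to\Z_6$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of flows avoiding $f$, which is nonempty by Theorem~\ref{jlpt}. Put $h=\log_2|\mathcal F|$ and $\theta=\frac12\log_23<1$. For $\phi\in\mathcal F$ and $i=1,2,3$, let $n_i(\phi)$ be the number of edges with $\phi(e)-f(e)=\pm i$. Set $u(\phi)=2r-n_2(\phi)$ and $v(\phi)=r-n_3(\phi)$. Since $|E|=3r-3$, we have
\begin{equation}
\label{uv}
u(\phi)+v(\phi)\ge n_1(\phi).
\end{equation}
For $p=2,3$, let $N_p(\phi)$ count the members of $\mathcal F$ congruent to $\phi$ modulo $p$. When a flow with values in $2\Z_6\cong\Z_3$ is added to $\phi$, only the edges counted by $n_2(\phi)$ can receive their forbidden value. When $3\chi_Y$ is added, only those counted by $n_3(\phi)$ can. Lemma~\ref{af} therefore gives
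\begin{equation}
\label{classes}
N_2(\phi)\ge 3^{r-n_2(\phi)/2}=2^{\theta u(\phi)},\qquad N_3(\phi)\ge 2^{v(\phi)}.
\end{equation}

Choose $\phi\in\mathcal F$ with $N_2(\phi)$ minimum, and put $a=n_1(\phi)$. The flows counted by $N_3(\phi)$ are pairwise incongruent modulo 2, so $|\mathcal F|\ge N_2(\phi)N_3(\phi)\ge N_2(\phi)N_3(\phi)^\theta$. By \eqref{uv} and \eqref{classes},
\begin{equation}
\label{asmall}
h\ge\theta a.
\end{equation}

Now let $Y$ range over the even sets containing no edge with $\phi(e)-f(e)=\pm1$. There are at least $2^{r-a}$ of them. Each flow $\phi_Y=\phi+\chi_Y$ lies in $\mathcal F$ and has $n_1(\phi_Y)\ge a$. The reduction of $\chi_Y$ modulo 2 or 3 has support $Y$, so the flows $\phi_Y$ are pairwise incongruent modulo either prime. Hence $|\mathcal F|\ge\sum_Y N_p(\phi_Y)$ for $p=2,3$. Let $\bar u$ and $\bar v$ be the averages of $u(\phi_Y)$ and $v(\phi_Y)$. By \eqref{uv}, \eqref{classes} and convexity,
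\[
h\ge r-a+\theta\bar u,\qquad h\ge r-a+\bar v,\qquad \bar u+\bar v\ge a.
\]
Add $\theta$ times the second inequality to the first, and then use the third and \eqref{asmall}. This yields
\[
(1+\theta)h\ge(1+\theta)r-a\ge(1+\theta)r-h/\theta .
\]
Thus $h\ge\frac{\theta+\theta^2}{1+\theta+\theta^2}\,r>0.586\,r$, while $\log_2(3/2)<0.585$.
\end{proof}

\section{Groups of order at least seven}
\label{sec:seven}

In this section $G=(V,E)$ is a 3-edge-connected cubic graph with cycle rank $r=\ell+1$. We fix $T$ and $C_1,\dots,C_t$ as in Theorem~\ref{seymour}, and put $B=E\setminus E(T)$. Thus $|B|=r$ and $|E(T)|<2r$. The next lemma uses the construction of \cite{JLPT} and \cite[Section 5]{DLMS}. What is new is the weighted count, which removes the loss of a factor $2^\ell$.

\begin{lemma}
\label{weighted}
Let $|\Gamma|=k\ge7$. Put $\sigma=2$ for even $k$ and $\sigma=3$ for odd $k$, and put $q=k-2\sigma$. Then $N(G,f)\ge(q\,2^{-\sigma/q})^r$ for every $f:E\to\Gamma$.
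\end{lemma}

\begin{proof}
Choose $x\in\Gamma$ so that $\Sigma=\{0,x,-x\}$ has $\sigma$ elements. Say that an edge $e$ is \emph{close} for a flow $\psi$ if $\psi(e)-f(e)\in\Sigma$. Let $w(\psi)$ be the number of close edges, and call $\psi$ \emph{safe} if they all lie in $B$. For safe $\psi$, exactly $2^{r-w(\psi)}$ even sets $Y$ contain the edges with $\psi(e)=f(e)$ and no other close edge. For each of these, $\psi+x\chi_Y$ avoids $f$. There are $2^r$ even sets in all, and $\psi\mapsto\psi+x\chi_Y$ is injective for each. Therefore
\[
N(G,f)\ge\sum_{\psi\text{ safe}}2^{-w(\psi)}.
\]

The flows $\sum_i y_i\chi_i$ form a subgroup of order $k^t$ in the group of all $k^r$ flows. Start from a representative of one of its cosets, and choose $y_t,\dots,y_1$ in turn. At least $q$ values of $y_i$ leave no close edge in $P_i\cap E(T)$; keep exactly $q$ of them. Each edge of $P_i\cap B$ is close for at most $\sigma$ values. So if $w_i$ denotes the number of close edges in $P_i$, then by convexity the sum of $2^{-w_i}$ over the kept values is at least $q\,2^{-\sigma|P_i\cap B|/q}$. This holds whatever the earlier choices were. Each coset therefore contributes at least $q^t2^{-\sigma r/q}$, and there are $k^{r-t}\ge q^{r-t}$ cosets.
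\end{proof}

\begin{proof}[Proof of Theorem~\ref{allgroups}]
By Observation~\ref{reduce} we may assume that $G$ is cubic. We have $q\,2^{-\sigma/q}\ge q-\sigma\ln2$, which exceeds $k-5.4$ for even $k$ and $k-8.1$ for odd $k$. So Lemma~\ref{weighted} settles all even $k\ge8$ and all odd $k\ge15$. For the remaining orders $6,7,9,11,13$ the required base is $(k-3)/2$.

The order $6$ is Lemma~\ref{six}. For $k\in\{7,11,13\}$, Theorem~\ref{jlpt} and Lemma~\ref{af} give the base $k^{1-3/(k-1)}$, because $|E|<3r$. This suffices, as $7^{1/2}>2$, $11^{7/10}>4$ and $13^{3/4}>5$.

Finally, let $k=9$ and let $\Gamma_0$ be a subgroup of order 3. There are $2^r$ flows with values in $\Gamma/\Gamma_0$ that differ from $f$ modulo $\Gamma_0$ on all of $B$. Lift one of them to a $\Gamma$-flow $\psi$, and let $S\subseteq E(T)$ be the set of edges with $\psi(e)-f(e)\in\Gamma_0$. Each ear contains at most two edges of $S$. Choosing $y_t,\dots,y_1\in\Gamma_0$ in turn, we find a $\Gamma_0$-flow $\eta=\sum_i y_i\chi_i$ such that $\psi+\eta$ avoids $f$. By Lemma~\ref{af}, at least $3^{r-|S|/2}$ flows with values in $\Gamma_0$ have this property. An edge of $T$ lies on a fundamental cycle, so it belongs to $S$ for at most half of the $2^r$ flows. Hence the average of $|S|$ is at most $r$, and convexity gives $N(G,f)\ge2^r3^{r/2}>3^r$.
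\end{proof}

\section{Short ears}
\label{sec:ears}

Theorem~\ref{sharp} will be proved by induction along 3-edge-cuts. In this section and the next, $G$ is a 3-edge-connected cubic graph with at least four vertices, and $X$ is a minimal vertex set with $|X|\ge2$ and $|\delta(X)|=3$. Such a set exists, since the complement of a vertex has both properties. Put $H=G[X]$. By counting degrees we may write
\[
|X|=2r+1,\qquad |E(H)|=3r,\qquad r\ge1.
\]
The following observation shows that $H$ is connected, so $r$ is now the cycle rank of $H$.

\begin{observation}
\label{cuts}
The graph $H$ is 2-edge-connected. Let $S$ be the set of edges between the two sides of a partition $\{X_1,X_2\}$ of $X$.
\begin{enumerate}
\item If $|S|=2$, then one side is a single vertex, which is incident with exactly one edge of $\delta(X)$.
\item If $|S|=3$, then one side is a single vertex or is incident with exactly one edge of $\delta(X)$.
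\end{enumerate}
\end{observation}

\begin{proof}
We have $|\delta(X_1)|+|\delta(X_2)|=3+2|S|$. Each term on the left is at least 3, with equality only for a single vertex. So $|S|\ge2$. The two terms are $3$ and $4$ if $|S|=2$, and they are $3$ and $6$, or $4$ and $5$, if $|S|=3$.
\end{proof}

Fix an integer $\rho\ge1$ and put $L=4\rho+1$. We want a cycle sequence of $H$ whose ears have at most $L$ edges. This is impossible if the girth is large, but we shall see that very few edges need to be excepted.

\begin{lemma}
\label{net}
Let $J$ be a graph on $n$ vertices with no cycle of length at most $2\rho$, and let $U\subseteq V(J)$ contain all vertices of degree at most 2. Then $J$ has a subgraph $J'$ with $U\subseteq V(J')$ and at most $L(|U|+2^{-\rho}n)$ edges such that
\begin{itemize}
\item every vertex of $J$ is within distance $2\rho$ of $V(J')$, and
\item vertices of $J'$ in the same component of $J$ are in the same component of $J'$.
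\end{itemize}
\end{lemma}

\begin{proof}
Starting from $U$, repeatedly add a vertex at distance more than $2\rho$ from all vertices chosen so far. Let $U'$ be the final set. The balls of radius $\rho$ around the added vertices are disjoint and miss $U$, so each has at least $2^\rho$ vertices. Thus $|U'|\le|U|+2^{-\rho}n$. Assign each vertex of $J$ to a member of $U'$ within distance $2\rho$. Adjacent vertices are assigned to members at distance at most $L$. Hence at most $|U'|$ paths of length at most $L$ suffice to connect the members of $U'$ within each component. Let $J'$ consist of $U'$ and these paths.
\end{proof}

\begin{lemma}
\label{structure}
The fundamental cycles of some spanning tree of $H$ can be ordered as a cycle sequence $C_1,\dots,C_r$ with the following property. There are an index $0\le s\le r$ and edge sets $D,F$ such that $D$, $F$ and $R=P_1\cup\dots\cup P_s$ are pairwise disjoint and, with $A=D\cup F$,
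\begin{enumerate}[label=(\alph*)]
\item $|P_i\setminus D|\le L$ for every $i$;
\item $|A|\le30L^22^{-\rho}r$;
\item $D$ is a disjoint union $D_1\cup D_2\cup D_3$, where each $e\in D_t$ lies on a cycle that has all its edges in $R\cup A$ and meets $D_t$ only in $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $H$, contract cycles of length at most $L$ (loops included) for as long as possible. Let $P_1,\dots,P_s$ be their edge sets and let $K$ be the final graph. Omitting one edge from each $P_i$ leaves a spanning tree of each component of $(X,R)$. The fundamental cycles $C_1,\dots,C_s$ of the omitted edges have ears $P_1,\dots,P_s$. If $K$ has no edges, we are done with $D=F=\emptyset$.

Otherwise $K$ is 2-edge-connected and has girth greater than $L$. A vertex of degree 2 in $K$ corresponds to a subset of $X$ incident with $\delta(X)$, so there are at most three such vertices. Suppressing them gives a graph of minimum degree at least 3 and girth greater than $2\rho$. Hence $n=|V(K)|$ satisfies $2^\rho\le n\le3r$.

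Apply Lemma~\ref{net} to $K$ and its vertices of degree 2, and let $(W,D)$ be a spanning tree of the resulting subgraph. Then $|D|\le4L2^{-\rho}n$ and $|W|\le5L2^{-\rho}n$. Apply the lemma again to $K-D$ with $U=W$, and let $F$ be the resulting edge set. Then $|F|\le6L^22^{-\rho}n$, which proves (b).

Extend $(W,D)$ by breadth-first search to a spanning tree of $K$. Every vertex is joined to $W$ by a tree path of length at most $2\rho$, so each fundamental cycle in $K$ has at most $L$ edges outside $D$. Together with the trees already chosen, this gives a spanning tree of $H$. List its remaining fundamental cycles in any order as $C_{s+1},\dots,C_r$. As $H$ has no bridge, we obtain a cycle sequence. The new ears miss $R$, so (a) holds.

A partition of $X$ into $p$ classes is crossed by at least $(3p-3)/2$ edges of $H$. By the tree-packing theorem \cite{NW,T}, the graph obtained from $H$ by doubling every edge has three edge-disjoint spanning trees. So $H$ has three spanning trees with no edge common to all three. We may therefore split $D$ into $D_1,D_2,D_3$ so that each $H-D_t$, and hence each $K-D_t$, is connected. For $e\in D_t$, take a path in $K-D_t$ between the ends of $e$. Its maximal subpaths that avoid $D$ have their ends in $W$, so they can be replaced by paths in $F$. It follows that the ends of $e$ are joined in $H$ by a path with edges in $R\cup(A\setminus D_t)$. This proves (c).
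\end{proof}

We also need a fact about 2-edge-cuts. Two edges of a 2-edge-connected graph $M$ are \emph{in series} if they lie on the same cycles. This is an equivalence relation, and two distinct edges are in series exactly when they form a cut. If $Q$ is a series class and $e\in Q$, then the bridges of $M-e$ are the other edges of $Q$. So $M-Q$ has no bridge.

\begin{lemma}
\label{partitions}
Let $M$ be a 2-edge-connected graph whose series classes have at most $L$ edges, and let $U\subseteq V(M)$. The 2-edge-cuts of $M$ induce at most $2L^2|U|$ different partitions of $U$ into two nonempty sets.
\end{lemma}

\begin{proof}
We may fix a vertex $u\in U$. For a series class $Q$, let $Z_Q$ be the set of vertices outside the component of $M-Q$ that contains $u$. Consider two classes $Q\ne Q'$. An edge of $Q'$ lies on a cycle of $M-Q$, and this cycle contains $Q'$. Thus $Q'$ lies in one component of $M-Q$, with vertex set $W$, say. Likewise $Q$ lies in one component of $M-Q'$, with vertex set $W'$. Every other component of $M-Q$ avoids $Q'$ and is incident with $Q$, so $W\cup W'=V(M)$. If $u\in W\cap W'$, then $Z_Q$ and $Z_{Q'}$ are disjoint. Otherwise we may assume that $u\notin W$, and then $Z_{Q'}\subseteq W\subseteq Z_Q$.

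The sets $Z_Q\cap U$ thus form a laminar family, which has at most $2|U|$ nonempty members. A class with $Z_Q\cap U=\emptyset$ does not split $U$. Fix a nonempty member $Z$, and consider the classes with $Z_Q\cap U=Z$. By the inclusions above, for all but at most one of them $Z$ lies in a single component of $M-Q$, and their cuts can only induce $\{Z,U\setminus Z\}$. The remaining class contains at most $\binom L2$ cuts. So each $Z$ accounts for at most $L^2$ partitions.
\end{proof}

\section{A random extension}
\label{sec:random}

From now on $k=|\Gamma|$ is sufficiently large, and all implied constants are absolute. We write $\Ent$ for entropy with natural logarithms. Fix $f:E(G)\to\Gamma$.

\begin{definition}
A random flow $\phi$ is \emph{spread} if it always avoids $f$ and $\Prob(\phi(e)=c)\le54/k$ for every edge $e$ and every $c\in\Gamma$.
\end{definition}

Contracting $H$ to a vertex gives a 3-edge-connected cubic graph $G/H$. Suppose that we are given a spread random flow $\phi_0$ of $G/H$. We shall extend it to $G$.

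Apply Lemma~\ref{structure} with $\rho=\lceil3\log_2k\rceil$, so that
\begin{equation}
\label{sizes}
L=O(\ln k),\qquad |A|=O(L^2r/k^3).
\end{equation}
Put $\Sigma_4=\{0\}$. For $t=3,2,1$, choose $x_t\in\Gamma$ outside $\Sigma_{t+1}+\Sigma_{t+1}$ and put $\Sigma_t=\Sigma_{t+1}+\{0,x_t,-x_t\}$. These sets are closed under negation, and $\Sigma=\Sigma_1$ has at most 27 elements. The \emph{excluded values} of an edge $e$ of $H$ are the elements of $f(e)+\Sigma$ if $e\in F$, and the single element $f(e)$ if $e\notin A$. Edges of $D$ have no excluded values.

The process maintains a flow $\psi$ of $G$. At the start $\psi$ is an extension of $\phi_0$ chosen by a fixed rule; one exists because $H$ is connected. We then perform Steps $r,r-1,\dots,s+1$, next Rounds $1,2,3$, and finally Steps $s,s-1,\dots,1$. The three rounds together are called the \emph{repair}.

\begin{description}
\item[Step $i$.] Let $q_i$ be the number of $y\in\Gamma$ for which $\psi+y\chi_i$ takes no excluded value on $P_i$. Choose one such $y$ uniformly and add $y\chi_i$ to $\psi$.
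\item[Round $t$.] Call $e\in D_t$ \emph{constrained} if $\psi(e)-f(e)\in\Sigma_t$. Choose uniformly an even set $Y\subseteq R\cup A$ that contains the constrained edges with $\psi(e)-f(e)\in\Sigma_{t+1}$ and no other constrained edge. Let $\eta_t=\pm\chi_Y$, with an independent fair sign, and add $x_t\eta_t$ to $\psi$.
\end{description}

By Lemma~\ref{structure}(a) we have $q_i\ge k-27L\ge k/2$, and by (c) a suitable $Y$ exists in each round. The repair adds the flow $\mu=x_1\eta_1+x_2\eta_2+x_3\eta_3$, which is supported in $R\cup A$ and has values in $\Sigma$. Let $\phi$ be the final flow.

\begin{lemma}
\label{valid}
The random flow $\phi$ is spread, it extends $\phi_0$, and
\[
\Ent(\phi\mid\phi_0)\ge\sum_{i=1}^r\Exp\ln q_i-|A|\ln27 .
\]
\end{lemma}

\begin{proof}
Edges outside $H$ never change. An edge of $P_i\setminus A$ does not change after Step $i$, and an edge of $P_i\cap F$ changes only by an element of $\Sigma$. So $\phi$ avoids $f$ outside $D$.

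Let $e\in D_t$. We claim that $\psi(e)-f(e)\notin\Sigma_{t+1}$ after Round $t$. If this difference was in $\Sigma_{t+1}$ before the round, it is moved by $\pm x_t$ and leaves $\Sigma_{t+1}$, by the choice of $x_t$. If it was in $\Sigma_t\setminus\Sigma_{t+1}$, it is not moved. If it was outside $\Sigma_t$, it cannot be moved into $\Sigma_{t+1}$. This proves the claim. The later rounds add an element of $\Sigma_{t+1}$, so $\phi(e)\ne f(e)$.

Just after Step $i$, an edge of $P_i$ has any given value with probability at most $2/k$. Its final value differs from that value by an element of $\Sigma$. Hence $\phi$ is spread.

Let $\psi_1$ and $\psi_2$ be the flows just before and just after the repair, and put $E'=E(H)\setminus R$. Given $\phi_0$, the restriction $\psi_1|_{E'}$ determines the choices made in Steps $r,\dots,s+1$. So $\Ent(\psi_1|_{E'}\mid\phi_0)=\sum_{i>s}\Exp\ln q_i$. On $E'$ we have $\phi=\psi_2=\psi_1+\mu$, and there are at most $27^{|A|}$ possibilities for $\mu|_{E'}$. Therefore
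\[
\Ent(\phi|_{E'}\mid\phi_0)\ge\sum_{i>s}\Exp\ln q_i-|A|\ln27.
\]
Since $\psi_2$ determines both $\phi_0$ and $\phi|_{E'}$, we also have
\[
\Ent(\phi\mid\phi_0,\phi|_{E'})\ge\Ent(\phi\mid\psi_2)=\sum_{i\le s}\Exp\ln q_i .
\]
Adding these two inequalities completes the proof.
\end{proof}

To estimate $q_i$ we follow certain linear expressions through the process. A \emph{form} is a signed sum $\Lambda(\psi)$ of the values of $\psi$ on one, two or three distinct edges of $H$. Its \emph{index} is the least $j$ for which the integer $\Lambda(\chi_j)$ is nonzero, or $\infty$ if there is no such $j$. A form of finite index $j$ is \emph{regular} if $\Lambda(\chi_j)=\pm1$. A form of index $\infty$ is \emph{regular} if, up to a fixed sign, it agrees on all flows of $G$ with the value on a fixed edge of $\delta(X)$. For example, if $g\in P_j$ then $\psi(g)$ is a regular form of index $j$.

A form of index $j$ is \emph{settled} once Step $j$ has been performed (from the start, if $j=\infty$). We write $\Lambda^*$ for its value at the moment it becomes settled.

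\begin{observation}
\label{upper}
At any fixed moment when a regular form is settled, it has a prescribed value with probability $O(1/k)$. Two regular forms of different indices, each read at such a moment, have prescribed values with probability $O(1/k^2)$.
\end{observation}

\begin{proof}
A settled form can be changed only by the repair, and then only by an element of $\Sigma+\Sigma+\Sigma$. By a union bound it is enough to consider the values $\Lambda^*$. For index $\infty$ we use that $\phi_0$ is spread. For finite index $j$, at most one choice of $y$ in Step $j$ gives the prescribed value. So its probability, conditional on everything before that step, is at most $2/k$. For two forms, apply this conditional bound to the one with the smaller index.
\end{proof}

Let $e,e'$ be distinct edges of an ear $P_i$, and define
\[
\Lambda_{ee'}(\psi)=\chi_i(e)\psi(e)-\chi_i(e')\psi(e').
\]
This form has index greater than $i$. We say that $e$ and $e'$ \emph{collide} if $\Lambda_{ee'}(\psi)=\Lambda_{ee'}(f)$ just before Step $i$. Equivalently, the same $y$ makes $\psi+y\chi_i$ agree with $f$ on $e$ and on $e'$. We call $\{e,e'\}$ a \emph{free pair} if $e$ and $e'$ have no common end.

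\begin{lemma}
\label{regular}
Each form $\Lambda=\Lambda_{ee'}$ is regular. If $\{e,e'\}$ is a free pair, then the index $j$ of $\Lambda$ is finite, and for each $g\in P_j$ the form
\[
\Lambda^g(\psi)=\Lambda(\psi)-\Lambda(\chi_j)\chi_j(g)\psi(g)
\]
is regular and has index greater than $j$.
\end{lemma}

\begin{proof}
The matrix with columns $\chi_1,\dots,\chi_r$ is a fundamental cycle matrix, so it is totally unimodular \cite[Section 19.3]{Sch}. Let $e,e'\in P_i$. Up to sign, $\Lambda(\chi_h)$ is the minor with rows $e,e'$ and columns $i,h$. Since $\chi_i(g)=0$, the number $\Lambda^g(\chi_h)$ is, up to sign, the minor with rows $e,e',g$ and columns $i,j,h$. So all these numbers lie in $\{0,\pm1\}$. Also $\Lambda^g(\chi_h)=0$ for $h\le j$.

It remains to consider the case that $\Lambda$ or $\Lambda^g$ has index $\infty$, and so vanishes on all flows of $H$. The set $S$ of its two or three edges then meets every cycle of $H$ in an even number of edges, so $S$ is a cut. It is a minimal cut, as $H$ has no bridge. Any two edges of $S$ thus lie on a cycle with no other edge of $S$, and this determines their relative sign. Hence the form is, up to sign, the net flow across $S$.

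If $S=\{e,e'\}$, Observation~\ref{cuts} shows that the pair is not free and that the form is regular. If $S=\{e,e',g\}$ and the pair is free, then neither side of $S$ is a single vertex. So one side is incident with exactly one edge of $\delta(X)$, and again the form is regular.
\end{proof}

\begin{lemma}
\label{lower}
Let $\Lambda$ be the form of a free pair, let $g\in E(H)$, and let $c,c'\in\Gamma$. Then
\[
\Prob(\Lambda^*=c)\ge\frac1k-O\Bigl(\frac L{k^2}\Bigr),\qquad
\Prob\bigl(\Lambda^*=c\text{ and }\psi(g)^*=c'\bigr)=O\Bigl(\frac1{k^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $j$ be the index of $\Lambda$. Just before Step $j$, exactly one $y\in\Gamma$ would give $\Lambda^*=c$. Suppose that this $y$ gives an edge $g'\in P_j$ an excluded value $z$. Adding $y\chi_j$ does not change $\Lambda^{g'}$, so this settled form already equals $c-\Lambda(\chi_j)\chi_j(g')z$. By Observation~\ref{upper} this has probability $O(1/k)$, and there are at most $27L$ pairs $(g',z)$. Thus $y$ is available with probability $1-O(L/k)$, and it is then chosen with probability at least $1/k$.

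For the second estimate, apply Observation~\ref{upper} to $\Lambda$ and $\psi(g)$ if $g\notin P_j$, and to $\Lambda$ and $\Lambda^g$ if $g\in P_j$.
\end{proof}

The form of a free pair may be changed by the repair between the moment it is settled and the moment it is needed. The next lemma shows that this costs very little.

\begin{lemma}
\label{collide}
There are numbers $\varepsilon_{ee'}\ge0$, one for each free pair, whose sum is at most $4L^4|A|$ and which satisfy
\[
\Prob(e\text{ and }e'\text{ collide})\ge\frac{1-6\varepsilon_{ee'}}{k}-O\Bigl(\frac L{k^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $e,e'\in P_i$, and let $j$ be the index of $\Lambda=\Lambda_{ee'}$. Unless $i\le s<j$, the value of $\Lambda$ just before Step $i$ is $\Lambda^*$. The same is true if $\Lambda$ vanishes on all integer flows supported in $R\cup A$. In these cases Lemma~\ref{lower} gives the result with $\varepsilon_{ee'}=0$. Call the remaining free pairs \emph{exposed}. An exposed pair collides exactly when
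\begin{equation}
\label{target}
\Lambda^*+\Lambda(\mu)=\Lambda(f).
\end{equation}

Consider an exposed pair, and let $M$ be the component of $(X,R)$ containing it. This graph is a union of some of $C_1,\dots,C_s$, so it is 2-edge-connected. Each of its series classes lies in one ear and thus has at most $L$ edges. The flows $\chi_1,\dots,\chi_s$ span the flows supported in $R$, and $\Lambda$ vanishes on them. Hence $\{e,e'\}$ is a cut of $M$, and $\Lambda$ is, up to sign, the net flow across it.

Let $U_M$ be the set of vertices of $M$ incident with $A$. For an integer flow $\eta$ supported in $R\cup A$, the net flow across a cut of $M$ equals the net flow entering one side along edges of $A$. Its absolute value therefore depends only on the partition of $U_M$ that the cut induces. For an exposed pair, both sets in this partition are nonempty. Let $w$ be the number of series classes of $M$ that contain a 2-edge-cut inducing the same partition as $\{e,e'\}$, and put
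\[
\varepsilon=\varepsilon_{ee'}=1/w.
\]
The pairs inducing a given partition contribute at most $L^2$ to the sum of these numbers. As $\sum_M|U_M|\le2|A|$, Lemma~\ref{partitions} bounds the whole sum by $4L^4|A|$. In proving the required inequality we may assume that $\varepsilon<1/6$.

\medskip

\noindent{\it Claim:} Conditional on everything before Round $t$, we have $|\Lambda(\eta_t)|=2$ with probability at most $\varepsilon$.

\smallskip

\noindent{\it Proof of the claim:} From each of the $w$ classes, select an edge of a 2-edge-cut inducing our partition. If $|\Lambda(\eta_t)|=2$, then each of these cuts carries net flow $\pm2$, so all the selected edges lie in $Y$. The distribution of $Y$ is invariant under symmetric difference with an even set of $M$. The selected edges give $w$ distinct nonzero linear functionals on the binary space of even sets of $M$, so these functionals span a space with more than $w$ elements. The probability that they all take prescribed values is therefore less than $1/w$.~$\Box$

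\medskip

Let $\mathcal Z$ be the binary space of even subsets of $R\cup A$, and let $\lambda(Y)=|Y\cap\{e,e'\}|\bmod2$ for $Y\in\mathcal Z$. If $\lambda$ were zero, then $\{e,e'\}$ would be a cut of $(X,R\cup A)$. As $\Lambda(\chi_i)=0$, the form would be the net flow across this cut up to sign, and the pair would not be exposed. So $\lambda\ne0$.

By Lemma~\ref{structure}(c), the coordinate functionals of the edges of $D_t$ are linearly independent on $\mathcal Z$. If $\lambda$ lies in their span, fix an edge $g_t\in D_t$ that occurs in its unique expansion. Otherwise leave $g_t$ undefined. Let $\mathcal G$ be the event that, just before the repair, $\psi(g_t)-f(g_t)\notin\Sigma$ for each $g_t$ that is defined. Both estimates of Lemma~\ref{lower} together give, for every $c\in\Gamma$,
\begin{equation}
\label{generic}
\Prob(\Lambda^*=c\text{ and }\mathcal G)\ge 1/k-O(L/k^2).
\end{equation}

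Suppose that $\mathcal G$ holds. Since $\Sigma=\Sigma_t+\sum_{h<t}\{0,\pm x_h\}$, the edge $g_t$ (if defined) is not constrained in Round $t$. So $\lambda$ is not in the span of the coordinate functionals of the constrained edges, and $\lambda(Y)$ is a uniform bit, conditional on everything before the round. Now $\Lambda(\eta_t)$ lies in $\{0,\pm1,\pm2\}$, has parity $\lambda(Y)$, and has a symmetric distribution. By the claim, it takes the values $1,-1,0$ with conditional probabilities at least $\frac14,\frac14,\frac12-\varepsilon$.

Let $\xi_1,\xi_2,\xi_3$ be independent, with values $1,-1,0$ taken with probabilities $\frac14,\frac14,\frac12$, and let $\pi$ be the distribution of $\xi_1x_1+\xi_2x_2+\xi_3x_3$. Conditional on any history before the repair that satisfies $\mathcal G$, we have shown that $\Lambda(\mu)=z$ with probability at least $(1-2\varepsilon)^3\pi(z)$. The distribution $\pi$ does not depend on the history. So \eqref{target} has probability at least
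\[
(1-6\varepsilon)\sum_{z\in\Gamma}\pi(z)\,\Prob\bigl(\Lambda^*=\Lambda(f)-z\text{ and }\mathcal G\bigr),
\]
and \eqref{generic} completes the proof.
\end{proof}

\section{Large groups}
\label{sec:large}

We first add up the gains from collisions. The notation is that of the previous two sections.

\begin{lemma}
\label{extend}
There is an absolute constant $k_0$ such that the following holds for $k\ge k_0$. Every spread random flow $\phi_0$ of $G/H$ extends to a spread random flow $\phi$ of $G$ with $\Ent(\phi\mid\phi_0)\ge r\ln(k-3)$, where the inequality is strict if $r\ge2$.
\end{lemma}

\begin{proof}
If $r=1$, then $H$ is a triangle. At least $k-3$ of the $k$ extensions of $\phi_0$ avoid $f$, and we choose one of them uniformly. An edge of $H$ then has any given value with probability at most $1/(k-3)$.

Let $r\ge2$, and use the process of Section~\ref{sec:random}. Consider a free pair $\{e,e'\}$ and a third edge $g$ of the same ear. The forms $\Lambda_{ee'}$, $\Lambda_{e'g}$ and $\Lambda_{ge}$ are regular and sum to zero, and the first has finite index. Three numbers $\pm1$ cannot sum to zero, so the three indices are not all equal. By Observation~\ref{upper}, the three edges all collide with probability $O(1/k^2)$. Hence the bound of Lemma~\ref{collide} remains valid for the event that $e$ and $e'$ collide with each other and with no third edge, provided that their ear has at most $L$ edges.

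Let $P_i$ be an ear disjoint from $A$, and put $d_i=|P_i|\le L$. Let $a_i$ be the number of pairs in $P_i$ that are not free, and let $\varepsilon_i$ be the sum of $\varepsilon_{ee'}$ over its free pairs. Let $z_i$ be the number of its free pairs that collide with each other and with no third edge. Then
\[
\Exp z_i\ge\frac1k\Bigl(\binom{d_i}2-a_i-6\varepsilon_i\Bigr)-O\Bigl(\frac{L^3}{k^2}\Bigr).
\]
We have $k\ge q_i\ge k-d_i+z_i$, and so $\ln q_i\ge\ln(k-d_i)+z_i/k$. Since
\[
\ln(k-d_i)=\ln k-\frac{d_i}{k}-\frac{d_i^2}{2k^2}-O\Bigl(\frac{L^3}{k^3}\Bigr),
\]
the terms in $d_i^2$ cancel, and we obtain
\[
\Exp\ln q_i\ge\ln k-\frac{d_i}k-\frac{d_i/2+a_i+6\varepsilon_i}{k^2}-O\Bigl(\frac{L^3}{k^3}\Bigr).
\]

At most $|A|$ ears meet $A$, and for these we use $\ln q_i\ge\ln k-\ln2$. Over the other ears we have $\sum d_i\le3r$ and $\sum\varepsilon_i\le4L^4|A|$. At each vertex of $H$ at most one pair of incident edges lies in a common ear, so $\sum a_i\le2r+1$. Lemma~\ref{valid} and \eqref{sizes} now give
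\[
\Ent(\phi\mid\phi_0)\ge r\ln k-\frac{3r}k-\frac{7r/2+1}{k^2}-O\Bigl(\frac{L^3r}{k^3}\Bigr).
\]
On the other hand, $\ln(k-3)\le\ln k-3/k-9/(2k^2)$. Therefore
\[
\Ent(\phi\mid\phi_0)-r\ln(k-3)\ge\frac{r-1}{k^2}-O\Bigl(\frac{r\ln^3k}{k^3}\Bigr).
\]
As $r-1\ge r/2$, this is positive once $k$ exceeds an absolute constant.
\end{proof}

We can now prove Theorem~\ref{sharp}. By Observation~\ref{reduce} and the count of nowhere-zero flows in stacked graphs given in the introduction, it remains to show the following.

\begin{theorem*}
Let $G$ be a 3-edge-connected cubic graph on $2\ell$ vertices, let $|\Gamma|=k\ge k_0$, and let $f:E(G)\to\Gamma$. Then $N(G,f)\ge(k-1)(k-2)(k-3)^{\ell-1}$, and the inequality is strict unless $G$ is stacked.
\end{theorem*}

\begin{proof}
A spread random flow has entropy at most $\ln N(G,f)$. We show by induction on $\ell$ that $G$ has one with entropy at least $\ln\bigl((k-1)(k-2)(k-3)^{\ell-1}\bigr)$, and with strictly larger entropy unless $G$ is stacked.

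If $\ell=1$, then $G$ consists of three parallel edges. There are $k-1$ permitted values on the first edge, and each leaves at least $k-2$ on the second. So at least $(k-1)(k-2)$ flows avoid $f$, and at most $k-1$ of them have a given value on a given edge. A uniformly chosen one is therefore spread and has the required entropy.

If $\ell\ge2$, choose $X$, $H$ and $r$ as in Section~\ref{sec:ears}. The graph $G/H$ has $2(\ell-r)$ vertices. Take $\phi_0$ on $G/H$ from the induction hypothesis, and extend it by Lemma~\ref{extend}. Then $\Ent(\phi)=\Ent(\phi_0)+\Ent(\phi\mid\phi_0)$ is as large as required. Equality is possible only if $G/H$ is stacked and $H$ is a triangle, in which case $G$ is stacked.
\end{proof}

\section{Open problems}

For $6\le k<k_0$, our results place the best base of the exponential between $\max\{\frac{k-3}2,k-9\}$ and $k-3$. We expect the upper value to be correct.

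\begin{conjecture}
The inequality of Theorem~\ref{sharp} holds for every abelian group of order $k\ge6$.
\end{conjecture}

The Petersen graph shows that the inequality fails for $k=4$. For $k=5$ it holds when $G$ is planar and cubic and $f=0$, by Theorem~\ref{bl}, while in general it would imply Tutte's 5-flow conjecture. Our method needs ears that are much shorter than $k$, so the smallest groups seem to require another idea.

\end{document}
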